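\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bB}{\mathbf B}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\UU}{\mathrm U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{addendum}[subsubsection]{Addendum}
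\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{def-lem}[subsubsection]{Lemma-Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\title{Sato--Tate laws modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove counterparts modulo prime powers of the equidistribution theorems of Deligne and Katz for exponential sums over finite fields. For a fixed prime and a growing exponent, we determine the asymptotic distribution of the sums in any algebraic family, with no smoothness or nondegeneracy condition. To a family with generically nondegenerate critical points we attach a compact Sato--Tate group and Frobenius classes, which equidistribute as the prime grows, uniformly in the exponent. The results cover Fourier and Mellin transforms on all commutative algebraic groups, and they give the interpretation by matrices which was missing from Kelmer's theorem on twisted Kloosterman sums.
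\end{abstract}

\maketitle

\section{Introduction}

Exponential sums usually come in families, and one of the basic questions about a family is how its values are distributed. Over a finite ring $A$, a typical family has the form
\[
(\chi,t)\longmapsto \sum_{x\in X_t(A)}\chi(\varphi(x))\,\omega(f(x)),
\]
where $X_t$ is a variety depending on a parameter $t$, the map $\varphi$ goes to a commutative algebraic group $G$, the character $\chi$ of $G(A)$ varies, and $\omega$ is a fixed additive or multiplicative character. When $A$ is a large finite field, the question has a general answer: the normalized sums behave like traces of random matrices in a compact group. This is due to Deligne \cite[3.5.3]{Weil2} for algebraic parameters, to Katz \cite{KatzCE} for Mellin transforms, and to Forey, Fres\'an and Kowalski \cite{FFK} for general $G$.

For $A=\ZZ/p^m\ZZ$ with $m\ge2$, limit laws have been obtained for particular sums. Kelmer \cite{Kelmer} found the distribution of twisted Kloosterman sums for fixed $m$ and $p\to\infty$. He observed that it is the law of the trace on the normalizer of a torus in $\mathrm{SU}(2)$, and noted in \cite[Remark 1.2]{Kelmer} that he knew of no interpretation of the sums as traces which would account for this. Ricotta and Royer \cite{RR} treated shifted Kloosterman sums and their paths in the same limit, and Mili\'cevi\'c and Zhang \cite{MZ} did so for fixed $p$ and $m\to\infty$. These works rest on explicit evaluations by means of square roots. For more general sums there are stationary phase formulas \cite{DF,Fisher} and upper bounds, for which see the recent papers \cite{CG,MRS}. To our knowledge, no general equidistribution theorem was available.

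The purpose of this paper is to prove such a theorem in each of the two limits. For fixed $p$ and $m\to\infty$, Theorem \ref{thm:depth} applies to every family as above. The varieties may be singular, the critical loci may have any dimension, and $p$ may be a prime of bad reduction. After division by a factor $p^{\alpha m}m^\beta$, the sums are distributed like a mixture of linear forms on cosets of compact abelian groups. For $p\to\infty$ we assume that the critical points are generically nondegenerate, which is automatic for the transform of a smooth subvariety of $G$. We construct a compact group from the relations among the images of the critical points and from their Galois group. Theorem \ref{thm:ST} shows that the sums are traces of canonical conjugacy classes, and that these are distributed according to the Haar measure on a coset of this group, uniformly in $m\ge2$. The identity component of the group is always a torus. We do not treat degenerate families in the limit $p\to\infty$.

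The proofs rely on the fact that twisting $\chi$ by a character $\eta$ of small conductor multiplies the contribution of a critical point $x$ by exactly $\eta(\varphi(x))$. For Gauss sums this is a case of Deligne's twisting formula \cite[Lemme 4.16]{Constantes}, and the idea of averaging over such twists is already in \cite{Kelmer}. For degenerate phases we use a version with parameters of Igusa's asymptotic expansion \cite{Igusa}, which we obtain from cell decomposition in the manner of Cluckers \cite{ClDecay}. Our torus is analogous to the one which Katz \cite{KatzESDE} attaches to critical values, and to Kr\"amer's description \cite{Kramer} of weights by means of Gauss maps. Compact groups defined by additive relations also govern the very short sums of \cite{KU}.

Section \ref{sec:concrete} states the results for some classical sums over $\ZZ/p^m\ZZ$, where no preparation is needed. Families and their critical points are introduced in Section \ref{sec:families}, and the general theorems are stated in Section \ref{sec:laws}. Section \ref{sec:phase} contains the stationary phase formulas. The equidistribution results, including those of Section \ref{sec:concrete}, are proved in Section \ref{sec:proofs}.

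\section{Character sums modulo $p^m$}\label{sec:concrete}

The statements of this section are special cases of those of Section \ref{sec:laws}. They are deduced in Section \ref{sec:examples}.

\subsection{Notation and set-up}
Put $e(x)=\exp(2\pi ix)$. Dirichlet characters are extended by zero to non-units. A sum indexed by a finite set is regarded as a random variable for the uniform measure on that set.

For $r\ge1$, let $\mu_r$ be the law of the trace on the group of all unitary monomial matrices of size $r$. To sample from $\mu_r$, one picks a random permutation in $\fS_r$ and adds up independent uniform points of the unit circle, one for each fixed point.

\subsection{Results on distribution}

\begin{thm}[Fixed prime]\label{thm:concrete1}
Let $p$ be a prime and let $X$ be any closed subscheme of $\GG_m^n$ over $\ZZ$. For Dirichlet characters $\chi_1,\dots,\chi_n$ modulo $p^m$, put
\[
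S_m=\sum_{x\in X(\ZZ/p^m\ZZ)}\chi_1(x_1)\cdots\chi_n(x_n).
\]
There is $N\ge1$ such that the following holds as $m\to\infty$ in any given class modulo $N$. Either the probability that $S_m=0$ tends to $1$, or there are $\alpha\in\QQ$ and $\beta\in\NN$ such that $S_m/(p^{\alpha m}m^\beta)$ converges in law to a probability measure other than the Dirac mass at $0$.
\end{thm}

\begin{thm}[Large primes]\label{thm:concrete2}
Fix $D\ge2$. As $p\to\infty$, with $m\ge2$ varying arbitrarily, each of the following converges in law to $\mu_r$, for the indicated $r$.
\begin{itemize}
\item[(a)] The sum $p^{-m/2}\sum_{x\bmod p^m}\omega(P(x))$, with $r=D-1$. Here $\omega$ is any given primitive character modulo $p^m$, additive or multiplicative, and $P$ runs over the monic polynomials of degree $D$.
\item[(b)] The sum $p^{-m/2}\sum_{x\bmod p^m}\chi_1(x-a_1)\cdots\chi_D(x-a_D)$, with $r=D-1$. Here the $a_i$ are fixed distinct integers and the $\chi_i$ run over the Dirichlet characters modulo $p^m$.
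\item[(c)] The twisted hyper-Kloosterman sum
\[
p^{-m(D-1)/2}\sum_{x_1\cdots x_D=t}\chi_1(x_1)\cdots\chi_D(x_D)\,e\Big(\frac{x_1+\dots+x_D}{p^m}\Big),
\]
with $r=D$. Here $t$ runs over the units and the $\chi_i$ over the Dirichlet characters modulo $p^m$.
\item[(d)] The sum $p^{-m/2}\sum_{x\in C(\ZZ/p^m\ZZ)}\chi(x-D_0)$, with $r=2g-2$. Here $C$ is a non-hyperelliptic curve of genus $g\ge3$ over $\QQ$ with Jacobian $J$, the divisor $D_0$ has degree one, $K_C-(2g-2)D_0$ has infinite order in $J(\QQ)$, and $\chi$ runs over the characters of $J(\ZZ/p^m\ZZ)$.
\end{itemize}
\end{thm}

\subsection{Link with Kelmer's theorem}
Fix an integer $a\ne0$ and consider
\[
p^{-m/2}\sum_{x\in(\ZZ/p^m\ZZ)^\times}\chi(x)\,e\Big(\frac{a(x-x^{-1})}{p^m}\Big).
\]
For $m\ge2$ and $p\to\infty$, the limit law found in \cite{Kelmer} is the average of the Dirac mass at $0$ and the arcsine law on $[-2,2]$. Two different groups lie behind it.

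\begin{prop}\label{prop:Kelmer}
Outside a proportion $O(1/p)$ of the characters, these sums are the traces of the Frobenius classes of Theorem \ref{thm:ST}. As $p\to\infty$, with $m\ge2$ of fixed parity, the classes are distributed according to the Haar measure of the group generated by
\[
\begin{pmatrix}\theta&0\\0&\theta^{-1}\end{pmatrix}\quad(|\theta|=1)\qquad\text{and}\qquad\begin{pmatrix}0&(-1)^m\\1&0\end{pmatrix}.
\]
This group is conjugate to $\mathrm O(2)$ for even $m$. For odd $m$ it is the normalizer of a maximal torus in $\mathrm{SU}(2)$.
\end{prop}

\section{Families and their critical points}\label{sec:families}

\subsection{Families}
Schemes are separated and of finite type over the base ring $R$, which is the ring of integers of a $p$-adic field or a ring of $S$-integers in a number field. Group laws are written additively, and characters take values in $\UU(1)$.

\begin{defn}
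A \emph{family} over $R$ consists of
\begin{itemize}
\item a smooth $R$-scheme $T$ of pure dimension and a morphism $X\to T$,
\item a smooth commutative group scheme $G$ over $R$ whose Lie algebra $\fg$ is free, and a morphism $\varphi:X\to G$,
\item a morphism $f:X\to H$, where $H$ is $\GG_a$ or $\GG_m$.
\end{itemize}
\end{defn}

The group $G$ may be trivial, $T$ may be a point, and $f$ may be zero.

\subsection{Characters and linear forms}\label{sec:characters}
Let $K$ be a finite extension of $\QQ_p$, with ring of integers $\cO$, uniformizer $\pi$ and residue field $\FF_q$. Put $\cO_m=\cO/\pi^m\cO$ and $|x|=q^{-\ord x}$, and write $P_N$ for the group of $N$th powers in $K^\times$. Fix an additive character $\psi$ of $K$ which is trivial on $\cO$ but not on $\pi^{-1}\cO$.

Consider a family over $\cO$ with $T(\cO)\neq\emptyset$. Let $G_j$ be the kernel of the surjection $G(\cO)\to G(\cO_j)$, and let $j_0$ be the least integer greater than $\ord(p)/(p-1)$. The logarithm is a homomorphism $G(\cO)\to\fg\otimes K$, and it maps $G_j$ isomorphically onto $\pi^j\fg$ for $j\ge j_0$. The same applies to $H$, whose Lie algebra is $\cO$.

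Let $\omega$ be a character of $H(\cO)$ of conductor $m>j_0$, that is, trivial on $H_m$ but not on $H_{m-1}$. Choose $z\in K$ such that $\omega(c)=\psi(z\log c)$ on $H_{j_0}$. Then $\ord z=-m$. We regard the choice of $z$ as part of $\omega$. For $t\in T(\cO)$ and a character $\chi$ of $G(\cO_m)$, put
\[
S_\omega(\chi,t)=\sum_{x\in X_t(\cO_m)}\chi(\varphi(x))\,\omega(f(x)).
\]

Let $\Xi$ be the compact group of pairs $(\chi,\lambda)$, with $\chi$ as above and $\lambda$ in the dual module $\fg^*$, such that
\[
\chi(y)=\psi(z\lambda(\log y))\qquad\text{for all }y\in G_{j_0}.
\]
Every $\chi$ occurs in such a pair, and it determines $\lambda$ modulo $\pi^{m-j_0}$. Every $\lambda$ occurs as well, since characters of subgroups extend. Give $T(\cO)$ the probability measure which is uniform on each $T(\cO_j)$, and write $\EE$ for the mean over $\Xi\times T(\cO)$. Then $(\chi,t\bmod\pi^m)$ is uniformly distributed, and so is the point
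\[
b=(\lambda,t)\quad\text{of}\quad B:=\fg^*\times T(\cO).
\]
The space $B$, with its probability measure $\vol$, does not depend on $m$.

A \emph{ball} in $B$ is a fiber of the reduction modulo $\pi^j$ for some $j\ge1$. \'Etale coordinates and a rescaling identify it with $\cO^s$, where $s=\dim B$. A function on $\cO^s$ is called \emph{rigid} if it is given by a single power series over $K$ whose coefficients tend to $0$. The zero set of a nonzero rigid function is null.

The \emph{phase} of the family is the function
\[
F(x,\lambda)=\lambda(\log\varphi(x))+\log f(x)
\]
on $X(\cO)\times\fg^*$. For $(\chi,\lambda)\in\Xi$, the definitions show that
\begin{equation}\label{eq:kappa}
\chi(\varphi(x))\,\omega(f(x))=\kappa\cdot\psi(zF(x,\lambda)),
\end{equation}
where $\kappa\in\UU(1)$ depends on $x$ only through $x\bmod\pi^{j_0}$.

\subsection{Morse families}
Consider a family over $R$ such that $X\to T$ is smooth of pure relative dimension $d$. Let $\bB$ be the scheme $\fg^*\times T$. View $\lambda\in\fg^*$ as an invariant form on $G$, and let $\varpi$ be the standard invariant form on $H$. The \emph{critical scheme} $Z\subset X\times\fg^*$ is the zero scheme of the section $\varphi^*\lambda+f^*\varpi$ of $\Omega^1_{X/T}$. Over $\cO$, this section is the differential of $F$ along the fibers $X_t$. The map $Z\to\bB$ is \'etale precisely where the Hessian is nondegenerate.

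\begin{defn}
Such a family is \emph{Morse} if, over the fraction field of $R$, the map $Z\to\bB$ is \'etale above a dense open subset of $\bB$.
\end{defn}

\begin{lem}\label{lem:immersion}
If $X\to T$ is smooth of pure relative dimension and $X\to G\times T$ is an immersion, then the family is Morse, for any $f$.
\end{lem}

\begin{proof}
The forms $\varphi^*\lambda$ span $\Omega^1_{X/T}$. Hence $Z$ is an affine bundle over $X$ of rank $\dim G-d$, and it is smooth of the same dimension as $\bB$. Now apply generic smoothness in characteristic zero.
\end{proof}

\section{Limit laws and Sato--Tate groups}\label{sec:laws}

This section contains the main definitions and statements. The theorems are proved in Section \ref{sec:proofs}, after the analytic work of Section \ref{sec:phase}.

\subsection{Charts}
Consider any family over $\cO$.

\begin{defn}\label{defn:chart}
A \emph{chart} is a ball $U\subset B$ together with finitely many maps $x_i:U\to X(\cO)$, such that each of the maps
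\[
\gamma_i=(\varphi\circ x_i,f\circ x_i):U\to G(\cO)\times H(\cO),
\]
written as $(y,c)$, has the following properties.
\begin{itemize}
\item[(C1)] It is constant modulo $G_{j_0}\times H_{j_0}$.
\item[(C2)] The functions $\log y$ and $\log c$ are rigid.
\item[(C3)] One has $\lambda(\partial_v\log y)+\partial_v\log c=0$ on $U$ for all $v\in\fg^*$, where $\partial_v$ is the derivative with respect to $\lambda$ in the direction $v$.
\end{itemize}
Let $\Gamma_U$ be the group generated by the $\gamma_i$, and let $\Gamma_U^0$ be the subgroup of elements $(0,c)$ with $c$ constant. Let $\Lambda_U(\omega)$ be the set of characters $\theta$ of $\Gamma_U$ such that $\theta(0,c)=\omega(c)$ on $\Gamma_U^0$.
\end{defn}

All elements of $\Gamma_U$ satisfy (C1)--(C3). The set $\Lambda_U(\omega)$ is a coset of the compact group dual to $\Gamma_U/\Gamma_U^0$, and it carries the invariant probability measure $d\theta$.

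\subsection{A fixed local field}

\begin{thm}[Equidistribution in the depth aspect]\label{thm:depth}
For any family over $\cO$ there are $N\ge1$ and a countable set $\cU$ of charts, whose balls partition $B$ up to a null set, with the following property. Fix $a\in K^\times/P_N$, and let $\omega$ vary with $z\in a$ and $m\to\infty$. Then one of the following holds.
\begin{enumerate}
\item The probability that $S_\omega=0$ tends to $1$.
\item There are $\alpha\in\QQ$, $\beta\in\NN$ and complex numbers $A_{U,i}$ such that, for every bounded continuous function $h$ on $\CC$,
\begin{equation}\label{eq:law}
\EE\,h\Big(\frac{S_\omega}{q^{\alpha m}m^\beta}\Big)-\sum_{U\in\cU}\vol(U)\int_{\Lambda_U(\omega)}h\Big(\sum_iA_{U,i}\,\theta(\gamma_i)\Big)d\theta\longrightarrow0.
\end{equation}
Moreover, $\sum_iA_{U,i}[\gamma_i]\neq0$ in $\CC[\Gamma_U]$ for at least one $U$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:constants}
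Suppose that all $\Gamma_U^0$ vanish, as they do when $f=0$. The second term of \eqref{eq:law} is then independent of $\omega$, so the normalized sums converge in law. By linear independence of characters, the limit is not the Dirac mass at $0$. In general one has convergence in law along any sequence of characters $\omega$ which converges pointwise on the groups $\Gamma_U^0$. Some such condition is needed, as one sees by adding a constant to $f$.
\end{rem}

For a nondegenerate symmetric bilinear form $Q$ over $K$, write $w(Q)$ for the Weil index of $u\mapsto\psi(Q(u,u)/2)$.

\begin{addendum}[Morse families]\label{add:Morse}
For a Morse family, \eqref{eq:law} holds with $N=2$, $\alpha=d/2$ and $\beta=0$, with charts in which the $x_i(b)$ are all the critical points of $F(\cdot,\lambda)$ on $X_t(\cO)$, and with
\[
A_{U,i}=w(zQ_i)\,|\det Q_i|^{-1/2}.
\]
Here $Q_i$ is the Hessian at $x_i(b)$ in an $\cO$-basis of the tangent module.
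\end{addendum}

\subsection{The Sato--Tate group}\label{sec:STdef}
Let $k$ be a number field. Consider a Morse family over a ring $R$ of $S$-integers of $k$, with $T_k$ geometrically irreducible. Let $x_1,\dots,x_r$ be the points of the generic fiber of $Z\to\bB$ over an algebraic closure of $k(\bB)$. We assume $r\ge1$. (For $r=0$, Lemma \ref{lem:exact} shows that the sums vanish outside a proportion $O(1/q)$ of the parameters.)

Choose bases of the relative tangent spaces at the $x_i$ which are permuted by the Galois action. Let $\Delta_i$ be the determinant of the Hessian at $x_i$, and let $\delta_i$ be a square root of $\Delta_i$. Let $E$ be the extension of $k(\bB)$ generated by all $x_i$ and $\delta_i$, and let $k'$ be the algebraic closure of $k$ in $E$. Put
\[
W=\mathrm{Gal}(E/k(\bB)),\qquad W^0=\mathrm{Gal}(E/k'(\bB)).
\]
For $\sigma\in W$, write $\sigma x_i=x_{\sigma(i)}$ and $\sigma\delta_i=\varepsilon_i(\sigma)\delta_{\sigma(i)}$ with $\varepsilon_i(\sigma)=\pm1$. The formula
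\[
\rho_m(\sigma)\,\mathbf e_i=\varepsilon_i(\sigma)^m\,\mathbf e_{\sigma(i)}
\]
defines a representation of $W$ on $\CC^r$, which depends only on the parity of $m$. Let $\Gamma\subset G(E)\times H(E)$ be the group generated by the points $\gamma_i=(\varphi(x_i),f(x_i))$, and put $\Gamma^0=\Gamma\cap(\{0\}\times H(k'))$.

\begin{def-lem}
Let $\TT$ be the group of matrices $\diag(\theta(\gamma_i))$, where $\theta$ runs over the characters of $\Gamma/\Gamma^0$. It is normalized by $\rho_m(W)$. The compact group
\[
\ST_m=\TT\cdot\rho_m(W^0)\subset\UU(r)
\]
is called the \emph{Sato--Tate group} of the family for the parity of $m$.
\end{def-lem}

\begin{proof}
The group $W$ preserves $\Gamma$ and $\Gamma^0$, and conjugation by $\rho_m(\sigma)$ replaces $\theta$ with $\theta\circ\sigma^{-1}$.
\end{proof}

Let $K$ be the completion of $k$ at a prime $\fp$ of $R$ which is unramified and of residue characteristic at least $5$. Then $j_0=1$. For $\nu\ge1$, let $S^{(\nu)}_\omega(\chi,t)$ be the sum formed over the unramified extension of $K$ of degree $\nu$, after composing $\chi$ and $\omega$ with the trace maps of $G$ and $H$.

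\begin{thm}[Equidistribution of Frobenius classes]\label{thm:ST}
There is a dense open subscheme $\bB^\circ\subset\bB$ such that the following holds for all but finitely many $\fp$ and for all $\omega$ of conductor $m\ge2$.
\begin{enumerate}
\item Suppose that $(\lambda,t)\in\bB^\circ(\cO)$, an event of probability $1-O(1/q)$. There is a unique conjugacy class $\Theta=\Theta_\omega(\chi,t)$ in $\UU(r)$ such that
\[
\Tr\Theta^\nu=(-1)^{md(\nu-1)}q^{-\nu md/2}\,S^{(\nu)}_\omega(\chi,t)\qquad\text{for all }\nu\ge1.
\]
\item There is a unitary monomial matrix $M_\omega$ such that, for every continuous class function $h$ on $\UU(r)$,
\[
\EE\big(\mathbf 1_{\bB^\circ(\cO)}\,h(\Theta)\big)-\int_{\ST_m}h(M_\omega M)\,dM\longrightarrow0
\]
as $q\to\infty$, uniformly in $m$ and $\omega$.
\end{enumerate}
\end{thm}

The matrix $M_\omega$ is given by \eqref{eq:coset} below. It can be taken to be $1$ if $m$ is even, $\Gamma^0=0$ and $\rho_m(W)=\rho_m(W^0)$. It also plays no role in the following situation.

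\begin{prop}[Maximality]\label{prop:max}
Suppose that $W^0$ induces all permutations of the $x_i$. Suppose also that $\gamma_1+\dots+\gamma_r$ and, if $r\ge2$, the difference $\gamma_1-\gamma_2$ have infinite order in $\Gamma/\Gamma^0$. Then $\ST_m$ is the group of all unitary monomial matrices, and $q^{-md/2}S_\omega$ converges in law to $\mu_r$ as $q\to\infty$.
\end{prop}

\begin{proof}
The kernel of the map $\QQ^r\to(\Gamma/\Gamma^0)\otimes\QQ$ given by the $\gamma_i$ is stable under $\fS_r$. By hypothesis it contains neither the trivial nor the standard constituent, so it is zero. Hence $\TT=\UU(1)^r$. The last claim follows from Theorem \ref{thm:ST}, since $M_\omega\in\ST_m$.
\end{proof}

\section{Stationary phase in families}\label{sec:phase}

\subsection{Subanalytic sets}
We use the theory of subanalytic sets and functions over $K$ from \cite{DvdD,ClCell}. This class contains the rigid functions and is closed under first order definitions. A function is \emph{constructible} if it lies in the $\QQ$-algebra generated by the functions $|g|$ and $\ord g'$, with $g,g'$ subanalytic and $g'$ nowhere zero. We need four facts from these papers; for (S3) see also \cite[Theorem 2.2]{ClDecay}.
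\begin{itemize}
\item[(S1)] A subanalytic surjection has a subanalytic section.
\item[(S2)] A subanalytic function on $\cO^s$ is locally analytic outside a null set.
\item[(S3)] Given finitely many subanalytic functions $g_j$ on $K^s\times K$, there is a finite partition into cells
\[
\{(b,u)\in C\times K:\ |a_1(b)|\ \square_1\ |u-c(b)|\ \square_2\ |a_2(b)|,\ u-c(b)\in\zeta P_N\},
\]
on each of which $|g_j(b,u)|=|g'_j(b)|\cdot|(u-c(b))/\zeta|^{n_j/N}$. Here $C$, $a_1$, $a_2$, $c$ and $g'_j$ are subanalytic, $a_1$ and $a_2$ are nowhere zero, $\square_i$ is $<$ or no condition, $\zeta\in K$ and $n_j\in\ZZ$. The last factor is omitted if $\zeta=0$.
\item[(S4)] If $\Phi(b,x)$ is constructible and integrable in $x$ for every $b$, then $\int\Phi(b,x)\,dx$ is constructible \cite[Theorem 4.2]{ClCell}.
\end{itemize}
By (S3), an infinite subanalytic subset of $K$ contains a ball, and the finite members of a subanalytic family of subsets of $K$ have bounded size. By (S2), a constructible function is locally constant outside a null set.

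\subsection{Arbitrary phases}

\begin{lem}\label{lem:analytic}
Let $F$ be a rigid function on $\cO^n\times\cO^s$. There are $N\ge1$ and a finite set $\Sigma\subset\QQ\times\NN$ such that almost every point of $\cO^s$ lies in a ball $U$ with the following property. There are finitely many rigid maps $x_i:U\to\cO^n$, with $x_i(b)$ a critical point of $F(\cdot,b)$, and functions $A_{i,\alpha,\beta}:K^\times/P_N\to\CC$, such that
\[
\int_{\cO^n}\psi(zF(x,b))\,dx=\sum_i\psi\big(zF(x_i(b),b)\big)\sum_{(\alpha,\beta)\in\Sigma}A_{i,\alpha,\beta}(z)\,q^{\alpha m}m^\beta
\]
whenever $b\in U$ and $m=-\ord z$ is large enough in terms of $b$.
\end{lem}

\begin{proof}
By (S2) we may work on each piece of a finite subanalytic partition of $\cO^s$. It then suffices to find subanalytic maps $x_i$ and coefficients which are locally constant in $b$ outside a null set. On the set of $b$ for which $F(\cdot,b)$ is constant, take the single point $x_1=0$. So assume that $F(\cdot,b)$ is not constant. Its fibers are then null.

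\textbf{Step 1: critical values.} The set $V_b$ of critical values of $F(\cdot,b)$ is finite. Otherwise it would contain a ball, and by (S1) and (S2) there would be an analytic map $u\mapsto x(u)$ from a smaller ball to the critical locus with $F(x(u),b)=u$. Differentiating would give $0=1$. So the size of $V_b$ is bounded, and we may assume that it is constant. By (S1) there are subanalytic critical points $x_i(b)$ such that the values $c_i(b)=F(x_i(b),b)$ list $V_b$ without repetition.

\textbf{Step 2: the density.} Outside $V_b$ the map $F(\cdot,b)$ is a proper submersion. The image of the Haar measure therefore has a density $\Phi(b,u)$, which has bounded support and is locally constant for $u\notin V_b$. Put $\Phi(b,u)=0$ for $u\in V_b$. For $u\notin V_b$, the density is the volume of the compact fiber for the Leray form:
\[
\Phi(b,u)=\sum_{j=1}^n\int_{\cO^{n-1}}\sum_{x^{(j)}}|\partial_jF(x,b)|^{-1}\prod_{l\ne j}dx^{(l)}.
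\]
The inner sum is over the values of the $j$th coordinate such that $F(x,b)=u$ and $j$ is the least index with $\partial_jF(x,b)\ne0$. These values form a discrete subanalytic set. It is thus finite of bounded size, and (S1) lists it by subanalytic functions. By (S4), the function $\Phi$ is constructible.

\textbf{Step 3: expansion at a critical value.} Apply (S3) to the subanalytic functions occurring in $\Phi(b,c_i(b)+u)$, and let $N$ be a common multiple of the integers attached to the cells, for all $i$. Fix $b$ and a cell with center $c$, and let $u\neq0$ be small in terms of $b$. If $c(b)\ne0$, then neither membership in the cell nor the $|g_j|$ depend on $u$. If $c(b)=0$, then membership depends only on $uP_N$, and each $|g_j|$ is a function of $b$ times a fixed rational power of $|u|$. Consequently
\[
\Phi(b,c_i(b)+u)=\sum_{\alpha,\beta}h_{i,\alpha,\beta}(b,uP_N)\,|u|^{-\alpha-1}(\ord u)^\beta
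\]
for small $u\ne0$. Here $(\alpha,\beta)$ runs over a finite subset of $\QQ\times\NN$ independent of $b$, and the coefficients are locally constant in $b$ outside a null set. Since $\Phi(b,\cdot)$ is integrable, the dominant term on each coset of $P_N$ has $\alpha<0$, and so do all nonzero terms.

\textbf{Step 4: Fourier transform.} The integral in the lemma equals $\int_K\Phi(b,u)\psi(zu)\,du$. Remove from $K$ small disjoint balls around the $c_i(b)$ on which the expansions hold. On the rest, $\Phi(b,\cdot)$ is locally constant with compact support, and it contributes $0$ for large $m$. Choose $l\ge1$ with $1+\pi^l\cO\subset P_N$. Each expansion is invariant under multiplication of $u$ by $1+\pi^l\cO$, so the points with $\ord u<m-l$ also contribute $0$. After the substitution $v=zu$, the ball around $c_i(b)$ contributes, for large $m$,
\[
\psi(zc_i(b))\sum_{\alpha,\beta}q^{\alpha m}\int_{\ord v\ge-l}h_{i,\alpha,\beta}(b,z^{-1}vP_N)\,|v|^{-\alpha-1}(m+\ord v)^\beta\psi(v)\,dv .
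\]
Expanding $(m+\ord v)^\beta$ gives the required form.
\end{proof}

For a chart $U$, a point $b=(\lambda,t)\in U$ and $(\chi,\lambda)\in\Xi$, define $\theta_{\chi,b}\in\Lambda_U(\omega)$ by
\[
\theta_{\chi,b}(y,c)=\chi(y(b))\,\omega(c(b)).
\]

\begin{prop}\label{prop:expansion}
For any family over $\cO$ there are $N\ge1$ and a finite set $\Sigma\subset\QQ\times\NN$ such that almost every point of $B$ lies in a chart $U$ on which
\begin{equation}\label{eq:expansion}
S_\omega(\chi,t)=\sum_{(\alpha,\beta)\in\Sigma}q^{\alpha m}m^\beta\sum_iA_{U,i,\alpha,\beta}(z)\,\theta_{\chi,b}(\gamma_i),
\end{equation}
for certain functions $A_{U,i,\alpha,\beta}$ on $K^\times/P_N$. The formula holds for $b\in U$, for all $\omega$ with $m$ large enough in terms of $b$, and for all $\chi$ with $(\chi,\lambda)\in\Xi$.
\end{prop}

\begin{proof}
It suffices to treat the part of the sum over the points which reduce to a given $\bar x\in X(\FF_q)$. An affine neighborhood of $\bar x$ embeds, over $G\times H\times T$, as a closed subscheme of $X'=\mathbb A^D\times V$, for some $D$ and some affine open $V\subset G\times H\times T$. Let $g_1,\dots,g_l$ be its equations. The scheme $X'$ is smooth over $T$, say of relative dimension $d'$, and the projections extend $\varphi$ and $f$ to $X'$. By orthogonality, our part of the sum is
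\[
\sum_{x\in X'_t(\cO_m),\ x\equiv\bar x}\chi(\varphi(x))\,\omega(f(x))\int_{\cO^l}\psi\Big(z\sum_ju_jg_j(x)\Big)du.
\]
Split it according to the class of $x$ modulo $\pi^{j_0}$. \'Etale coordinates identify such a class in $X'(\cO)$ with the product of $\cO^{d'}$ and a ball of $T(\cO)$. On it, the function
\[
\widetilde F(x,u,b)=F(x,\lambda)+\sum_ju_jg_j(x)
\]
is rigid. By \eqref{eq:kappa} for $X'$, the class contributes
\[
q^{(m-j_0)d'}\kappa\int_{\cO^{d'+l}}\psi(z\widetilde F(x,u,b))\,dx\,du.
\]
Apply Lemma \ref{lem:analytic}, and let $(x(b),u(b))$ be one of the resulting critical points. The derivatives in $u$ give $g_j(x(b))=0$. Hence $x(b)\in X_t(\cO)$, and
\[
\kappa\,\psi\big(z\widetilde F(x(b),u(b),b)\big)=\chi(\varphi(x(b)))\,\omega(f(x(b))).
\]
Since $\partial_v$ does not move $t$, the derivatives in $x$ give
\[
d_xF(\partial_vx)=-\sum_ju_j\,\partial_v(g_j\circ x)=0,
\]
which is (C3). Properties (C1) and (C2) hold after shrinking $U$. Summing over the finitely many classes and points $\bar x$ gives \eqref{eq:expansion}.
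\end{proof}

\subsection{Nondegenerate phases}
The next formula is classical; compare \cite{DF,Fisher}. We prove it in the form that we use. Assume that $K$ is unramified over $\QQ_p$ with $p\ge5$, and that $m=-\ord z\ge2$. Put $\tau_z=1$ for even $m$, and
\[
\tau_z=q^{-1/2}\sum_{u\in\cO_1}\psi(z\pi^{m-1}u^2/2)
\]
for odd $m$. This is a fourth root of unity.

\begin{lem}\label{lem:exact}
Let $F$ be a power series in $d$ variables over $K$ whose partial derivatives have coefficients in $\cO$, and put $I=\int_{\pi\cO^d}\psi(zF(x))\,dx$.
\begin{enumerate}
\item If $\nabla F(0)\not\equiv0\bmod\pi$, then $I=0$.
\item If $\nabla F(0)=0$ and the determinant $\Delta$ of the Hessian at $0$ is a unit, then $I=q^{-md/2}\,\tau_z^d\,\big(\frac{\Delta}{\pi}\big)^m\,\psi(zF(0))$, where $\big(\frac{\cdot}{\pi}\big)$ is the quadratic residue symbol.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficients of degree $n\ge1$ of $F$ lie in $n^{-1}\cO$, and $n-\ord n\ge3$ for $n\ge3$. Hence
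\[
F(\pi u)=F(0)+\pi\,\nabla F(0)\cdot u+\tfrac12\pi^2\,u^{\mathsf T}(Q+\pi Q'(u))u,
\]
where $Q$ is the Hessian and $Q'$ is a symmetric matrix of rigid functions with coefficients in $\cO$. In case (1), Hensel's lemma shows that $(F(\pi u)-F(0))/\pi$ is uniformly distributed on $\cO$. So $I=0$, as $m\ge2$. In case (2), the substitution $v=(1+\pi Q^{-1}Q'(u))^{1/2}u$ is a measure preserving bijection of $\cO^d$, and it turns the last term into $\frac12\pi^2v^{\mathsf T}Qv$. Diagonalize $Q$ over $\cO$, and use that
\[
\int_\cO\psi(z\pi^2cv^2/2)\,dv=q^{1-m/2}\,\tau_z\Big(\frac c\pi\Big)^m
\]
for any unit $c$.
\end{proof}

\section{Equidistribution: proofs}\label{sec:proofs}

\subsection{Twisting}

\begin{prop}\label{prop:twist}
Let $U$ be a chart and let $h$ be a continuous function on the dual group of $\Gamma_U$. As $m\to\infty$,
\[
\EE\big(\mathbf 1_U(b)\,h(\theta_{\chi,b})\big)-\vol(U)\int_{\Lambda_U(\omega)}h(\theta)\,d\theta\longrightarrow0.
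\]
\end{prop}

\begin{proof}
By the Stone--Weierstrass theorem we may take $h(\theta)=\theta(\gamma)$, with $\gamma=(y,c)\in\Gamma_U$. If $\gamma\in\Gamma_U^0$, then the two terms are equal. Otherwise the integral vanishes, and we must show that $I=\EE(\mathbf 1_U\,\theta_{\chi,b}(\gamma))$ tends to $0$.

\textbf{Case 1: $y$ is identically zero.} Then $c$ is not constant. By (C1), the rigid function $\log c$ is not constant, and $\omega(c(b))$ is a constant multiple of $\psi(z\log c(b))$. The critical locus of $\log c$ is null, so the image of $\vol$ under $\log c$ is absolutely continuous. Hence $I\to0$ by the Riemann--Lebesgue lemma.

\textbf{Case 2: $y$ is not identically zero.} By (C2), (C3) and Taylor's formula, there is $C\ge0$ such that, for $b=(\lambda,t)$ and $b'=(\lambda+v,t)$ in $U$,
\begin{gather}
\ord\big(\log y(b')-\log y(b)\big)\ge\ord v-C,\label{eq:taylor1}\\
\ord\big(\lambda(\log y(b')-\log y(b))+\log c(b')-\log c(b)\big)\ge2\ord v-C.\label{eq:taylor2}
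\end{gather}
Fix $j\ge j_0$. Take $m\ge2j+C$, so large that $U$ is stable under translation by $\pi^{m-j}\fg^*$. Let $\eta$ be a character of $G(\cO_j)$, and choose $v$ with $(\eta,v)\in\Xi$. Since $\eta$ is trivial on $G_j$, we have $\ord v\ge m-j$.

By (C1) and \eqref{eq:taylor1}, the difference $y(b')-y(b)$ lies in $G_j$. So $\eta(y(b'))=\eta(y(b))$. By (C1) and \eqref{eq:taylor2}, and since $2(m-j)-C\ge m$,
\[
\chi\big(y(b')-y(b)\big)\,\omega\big(c(b')-c(b)\big)=1.
\]
Together these give
\[
\theta_{\chi\eta,b'}(\gamma)=\eta(y(b))\,\theta_{\chi,b}(\gamma).
\]
Translation by $(\eta,v)$ preserves the Haar measure of $\Xi$. Hence
\[
I=\EE\big(\mathbf 1_U\,\eta(y(b))\,\theta_{\chi,b}(\gamma)\big)
\]
for every $\eta$. Averaging over $\eta$, we obtain
\[
\limsup_{m\to\infty}|I|\le\vol\{b\in U:\ y(b)\in G_j\}.
\]
As $j\to\infty$, the right side tends to the volume of the zero set of $y$. This set is null if the rigid function $\log y$ is nonzero. If $\log y=0$, then $y$ is a nonzero constant by (C1), and the set is empty.
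\end{proof}

\subsection{A fixed local field}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Consider the balls given by Proposition \ref{prop:expansion}. Any two are nested or disjoint, and each lies in only finitely many others. The maximal ones therefore give a countable set $\cU$ of charts which partition $B$ up to a null set. Fix $a$ and a sequence of characters $\omega$ with $z\in a$ and $m\to\infty$. By dominated convergence in $b$, the probability that \eqref{eq:expansion} fails tends to $0$.

Consider the elements $\sum_iA_{U,i,\alpha,\beta}(a)[\gamma_i]$ of $\CC[\Gamma_U]$, for $U\in\cU$ and $(\alpha,\beta)\in\Sigma$. If they all vanish, then so does the right side of \eqref{eq:expansion}, and (1) holds. Otherwise let $(\alpha,\beta)$ be the lexicographically largest element of the finite set $\Sigma$ for which one of them is nonzero, and put $A_{U,i}=A_{U,i,\alpha,\beta}(a)$. Conditionally on $b\in U$, the difference
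\[
\frac{S_\omega(\chi,t)}{q^{\alpha m}m^\beta}-\sum_iA_{U,i}\,\theta_{\chi,b}(\gamma_i)
\]
tends to $0$ in probability, and its second term is bounded. Proposition \ref{prop:twist} now gives the part of \eqref{eq:law} which belongs to $U$. Since $h$ is bounded and $\sum_U\vol(U)=1$, we may sum over $U$.
\end{proof}

\begin{proof}[Proof of Addendum \ref{add:Morse}]
For almost every $b$, all critical points of $F(\cdot,\lambda)$ on the compact manifold $X_t(\cO)$ are nondegenerate, and so they are finite in number. By compactness and the implicit function theorem, the critical points are given by rigid maps $x_i$ on a small ball $U$ around $b$. These form a chart, with (C3) given by the chain rule. We may assume that $|\det Q_i|$ and the isometry class of $Q_i$ over $K$ are constant on $U$.

Now $q^{-md}S_\omega(\chi,t)$ is the integral of \eqref{eq:kappa} over $X_t(\cO)$. For fixed $b$ and large $m$, only arbitrarily small neighborhoods of the $x_i(b)$ contribute. By the Morse lemma and Weil's formula for Gauss integrals \cite[\S14]{Weil}, the contribution of $x_i(b)$ is
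\[
w(zQ_i)\,|\det(zQ_i)|^{-1/2}\,\theta_{\chi,b}(\gamma_i).
\]
Here $|\det(zQ_i)|=q^{md}|\det Q_i|$, and $w(zQ_i)$ depends on $z$ only modulo $P_2$. So \eqref{eq:expansion} holds with $\Sigma=\{(d/2,0)\}$ and the stated coefficients. We conclude as in the previous proof.
\end{proof}

\subsection{Large primes}

\begin{proof}[Proof of Theorem \ref{thm:ST}]
\textbf{Step 1: spreading out.} Let $R'$ be the integral closure of $R$ in $k'$. After inverting finitely many primes, we find a dense affine open $\bB^\circ\subset\bB$ with the following properties. Its normalization $Y$ in $E$ is a finite \'etale cover with group $W$, and $Y$ has geometrically irreducible fibers over $R'$. The $x_i$ extend to $Y$, and $Z\times_\bB Y$ is the disjoint union of these $r$ sections. The chosen bases extend to bases over $Y$, and the $\delta_i$ are units. Every element of $\Gamma$ is then a morphism $Y\to G\times H$, and we may assume $\Gamma^0\subset\{0\}\times H(R')$. By the Lang--Weil estimate \cite{LW}, we have $\vol\bB^\circ(\cO)=1-O(1/q)$.

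Let $\cO^{\mathrm{ur}}$ be the ring of integers of the maximal unramified extension of $K$, with Frobenius $\Fr$. Fix an $R$-embedding $\iota:R'\to\cO^{\mathrm{ur}}$. The elements $\sigma\in W$ with $\Fr\circ\iota=\iota\circ\sigma$ on $R'$ form a coset $W_\fp$ of $W^0$. For $\sigma\in W_\fp$, let $Y_\sigma$ be the set of points $\xi\in Y(\cO^{\mathrm{ur}})$ over $\iota$ such that $\Fr(g(\xi))=(\sigma g)(\xi)$ for all regular functions $g$ on $Y$.

Each $b\in\bB^\circ(\cO)$ has $|W^0|$ lifts over $\iota$, and each lift lies in exactly one $Y_\sigma$. Each residue disc of $Y_\sigma$ maps bijectively onto a residue disc of $B$, and we pull back $\vol$ along these maps. The residue discs correspond to the $\FF_q$-points of a twisted form of a fiber of $Y\to\operatorname{Spec}R'$. By the Lang--Weil estimate, as in Chebotarev's theorem for varieties over finite fields,
\begin{equation}\label{eq:Cheb}
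\vol(Y_\sigma)=1+O(q^{-1/2}).
\end{equation}

\textbf{Step 2: the classes.} Let $\xi\in Y_\sigma$ lie above $b=(\lambda,t)$, and let $(\chi,\lambda)\in\Xi$. The elements of the group $\Gamma^\sigma$ of $\sigma$-invariants take values in $G(\cO)\times H(\cO)$ at $\xi$. So the formula
\[
\theta_{\chi,\xi}(y,c)=\chi(y(\xi))\,\omega(c(\xi))
\]
defines a character of $\Gamma^\sigma$. For a cycle $o$ of $\sigma$ on $\{1,\dots,r\}$, put $\gamma_o=\sum_{i\in o}\gamma_i\in\Gamma^\sigma$ and $\varepsilon_o=\prod_{i\in o}\varepsilon_i(\sigma)$. For a character $\theta$ of $\Gamma$, put
\[
M(\theta,\sigma)=\tau_z^d\,\diag(\theta(\gamma_i))\,\rho_m(\sigma).
\]
Then
\begin{equation}\label{eq:traces}
\Tr M(\theta,\sigma)^\nu=\tau_z^{d\nu}\sum_{o:\ |o|\text{ divides }\nu}|o|\,\big(\varepsilon_o^m\,\theta(\gamma_o)\big)^{\nu/|o|}.
\end{equation}
Hence the conjugacy class of $M(\theta,\sigma)$ depends on $\theta$ only through its restriction to $\Gamma^\sigma$. Let $\Theta$ be the class obtained from $\theta_{\chi,\xi}$.

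We evaluate $S_\omega^{(\nu)}$ by applying Lemma \ref{lem:exact} to each residue disc of $X_t$ over the extension of degree $\nu$. The data $z$ and $\lambda$ are unchanged if $\psi$ is composed with the trace, and the factor $\kappa$ in \eqref{eq:kappa} is constant on residue discs. The partial derivatives of $F$ have integral coefficients, since $d_xF$ is a regular form. By Step 1, the discs on which $d_xF\equiv0\bmod\pi$ are exactly those of the points $x_i(\xi)$ with $\sigma^\nu(i)=i$, and the Hessian determinants at these points are units.

Let $i$ be such an index, lying in the cycle $o$. The trace of $\gamma_i(\xi)$ is $(\nu/|o|)\gamma_o(\xi)$, and the residue symbol of $\Delta_i(\xi)$ over $\FF_{q^\nu}$ is $\varepsilon_o^{\nu/|o|}$. By the Hasse--Davenport relation, $\tau_z$ is replaced by $(-1)^{m(\nu-1)}\tau_z^\nu$. Comparison with \eqref{eq:traces} gives the formula in (1). The class is unique because a unitary matrix is determined up to conjugacy by the traces of its powers.

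\textbf{Step 3: the coset.} Extend $\omega$ to a character of the abstract group $H(\cO^{\mathrm{ur}})$. Through $\iota$ it gives a character of $\Gamma^0$. Let $\Lambda$ be the set of extensions of the latter to $\Gamma$. Choose $\theta_0\in\Lambda$ and $\sigma_0\in W_\fp$, and put
\begin{equation}\label{eq:coset}
M_\omega=M(\theta_0,\sigma_0).
\end{equation}
Since $\rho_m(W)$ normalizes $\TT$, the map $(\theta,\sigma)\mapsto M(\theta,\sigma)$ sends the invariant probability measure of $\Lambda\times W_\fp$ to that of $M_\omega\ST_m$. On the other hand,
\[
\EE\big(\mathbf 1_{\bB^\circ(\cO)}\,h(\Theta)\big)=\frac1{|W^0|}\sum_{\sigma\in W_\fp}\int_{Y_\sigma}\EE_\chi\,h(\Theta)\,d\xi,
\]
where $\EE_\chi$ is the mean over the $\chi$ with $(\chi,\lambda)\in\Xi$.

There are finitely many possibilities for $\sigma$, $\tau_z$ and the parity of $m$. For each of them, $h(\Theta)$ is a continuous function of $\theta_{\chi,\xi}$. By the Stone--Weierstrass theorem, it suffices to show for each fixed $\gamma\in\Gamma^\sigma$ that
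\begin{equation}\label{eq:Weyl}
\int_{Y_\sigma}\EE_\chi\,\theta_{\chi,\xi}(\gamma)\,d\xi=\int_\Lambda\theta(\gamma)\,d\theta+O_\gamma(q^{-1/2}),
\end{equation}
uniformly in $m$ and $\omega$.

\textbf{Step 4: the Weyl sums.} Write $\gamma=(y,c)$. If $\gamma\in\Gamma^0$, then both integrands equal $\omega(\iota(c))$, and \eqref{eq:Weyl} follows from \eqref{eq:Cheb}. Otherwise the integral over $\Lambda$ vanishes.

Suppose that $y\ne0$. For fixed $\lambda$, the characters $\chi$ form a coset of the dual group of $G(\FF_q)$. So the mean $\EE_\chi$ vanishes unless $y(\xi)\equiv0\bmod\pi$. Suppose next that $y=0$ and $c\notin H(k')$. Then the form $c^*\varpi$ on $Y_k$ is nonzero. By Lemma \ref{lem:exact}(1), applied to $\log c$, the integral of $\omega(c(\xi))$ over a residue disc vanishes unless this form is zero at the reduction of the disc.

In both cases, the discs which contribute reduce into a closed subscheme of $Y$ which depends only on $\gamma$ and does not contain the generic point. Its image in $\bB^\circ$ is a proper closed subset. Hence these discs have total volume $O_\gamma(1/q)$, and \eqref{eq:Weyl} follows.
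\end{proof}

\subsection{Specialization to the classical sums}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:concrete1}]
Take $G=\GG_m^n$, let $T$ be a point, and take $H=\GG_a$, $f=0$ and $z=p^{-m}$. Apply Theorem \ref{thm:depth} and Remark \ref{rem:constants}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concrete2}]
We check the hypotheses of Proposition \ref{prop:max}. The families in (b), (c) and (d) are Morse by Lemma \ref{lem:immersion}.

(a) Let $G$ be trivial, let $T$ be the space of monic polynomials of degree $D$, and let $f=P(x)$. In the multiplicative case, remove the locus $P(x)=0$ from $X$. The critical points are the roots $x_1,\dots,x_{D-1}$ of $P'$. For generic $P$ they are simple, and they and the constant term $a_0$ are algebraically independent. So the family is Morse, and $W^0$ induces $\fS_{D-1}$. We have $P(x_i)=a_0+v_i$, where $v_i$ is homogeneous of degree $D$ in the roots. The $v_i$ are distinct, as one sees by specializing to $x^D-x$. It follows that the sum, the product, the differences and the ratios of the $P(x_i)$ are nonconstant.

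(b) Let $G=\GG_m^D$, $\varphi(x)=(x-a_l)_l$ and $f=0$. The critical points are the roots of $\sum_l\lambda_l\prod_{l'\ne l}(x-a_{l'})$. By Lagrange interpolation this is the generic polynomial of degree $D-1$. Its roots $x_i$ are algebraically independent, and its Galois group is $\fS_{D-1}$. The first coordinates $x_i-a_1$ of the $\gamma_i$ are multiplicatively independent.

(c) Let $X=G=\GG_m^D$, let $X\to T=\GG_m$ be the product of the coordinates, and let $f$ be their sum. By Lagrange multipliers, the critical points are $(s_i-\lambda_1,\dots,s_i-\lambda_D)$, where $s_1,\dots,s_D$ are the roots of $\prod_l(s-\lambda_l)-t$. By (a), the polynomial $\prod_l(s-\lambda_l)$ has simple critical points with distinct values. So the geometric Galois group is $\fS_D$, by Hilbert's theorem \cite[\S4.4]{Serre}. The first coordinate of $\sum_i\gamma_i$ is $\prod_i(s_i-\lambda_1)=(-1)^{D+1}t$, which is nonconstant. The first coordinate of $\gamma_1-\gamma_2$ is $(s_1-\lambda_1)/(s_2-\lambda_1)$. It is not a root of unity, since it vanishes under the specialization $t=0$, $s_i=\lambda_i$.

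(d) Let $G=J$, $\varphi(x)=x-D_0$ and $f=0$. The critical points are the zeros of the generic regular differential, that is, the generic hyperplane section of the canonical curve. The monodromy group is $\fS_{2g-2}$ by the uniform position theorem \cite[III.1]{ACGH}. The sum of the $\gamma_i$ is $K_C-(2g-2)D_0$, which has infinite order. If the class of $x_1-x_2$ were torsion, then it would be a nonzero constant. Since $x_1$ is nonconstant, specialization would give points with $x-x'\sim y-y'$, $x\ne x'$ and $x\ne y$. The divisors $x+y'$ and $x'+y$ would be distinct and linearly equivalent, and $C$ would be hyperelliptic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Kelmer}]
Take $X=G=\GG_m$ and $f=a(x-x^{-1})$. The critical points solve $\lambda+a(x+x^{-1})=0$. Hence $x_2=x_1^{-1}$ and $\gamma_2=-\gamma_1$, so that $\Gamma\simeq\ZZ$, $\Gamma^0=0$ and $\TT=\{\diag(\theta,\theta^{-1})\}$. In the basis $x\,\partial/\partial x$ we have $\Delta_1=a(x_1-x_1^{-1})=-\Delta_2$, and we take $\delta_2=\sqrt{-1}\,\delta_1$. Then $k'=\QQ(\sqrt{-1})$, and $W^0$ is generated by an element which exchanges the $x_i$ and sends $(\delta_1,\delta_2)$ to $(\delta_2,-\delta_1)$. So $\ST_m$ is the stated group.

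In \eqref{eq:coset} we may take $\theta_0=1$, and $\sigma_0$ fixing $x_1$ and $\delta_1$. Then $M_\omega=1$ for even $m$. For odd $m$ we get $M_\omega=\tau_z\diag\big(1,\big(\frac{-1}p\big)\big)$, which lies in $\TT$ because $\tau_z^2=\big(\frac{-1}p\big)$.
\end{proof}

\subsection{Further questions}
Theorem \ref{thm:ST} leaves out the families which are not Morse. For these the coefficients in \eqref{eq:expansion} can involve point counts on critical loci of positive dimension, so one expects a group combining $\TT$ with an $\ell$-adic monodromy group. We have also not considered local fields of positive characteristic, where Lemma \ref{lem:immersion} can fail by inseparability, nor rates of convergence in Theorem \ref{thm:depth}.

\end{document}
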